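\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tm}{t_{\rm mix}}

\title[Characterization of ultracontractivity]{On the characterization of ultracontractivity in nonautonomous Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure with smooth positive density in $\Rd$, $d\ge2$. We prove that all the Kolmogorov evolution operators preserving $\mu$ are ultracontractive if and only if $\mu$ satisfies the logarithmic Sobolev inequalities which characterize supercontractivity and Maz'ya's isocapacitary condition. Sufficiency holds for arbitrary evolution systems of measures, without symmetry, dissipativity or growth assumptions. In quantitative form, the result determines up to absolute constants the best bound on the uniform mixing time that follows from a lower bound on the Dirichlet form, both for diffusions and for Markov chains. For a single operator no such criterion exists: we construct a strongly log-concave measure in $\R^2$ whose symmetric semigroup with constant diffusion matrix $Q$ is ultracontractive exactly when $Q$ is scalar. The same measure is invariant for a dissipative operator which is ultrabounded but not ultracontractive.
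\end{abstract}

\maketitle

\section{Introduction}
Let $T(t)$ be a symmetric Markov semigroup with invariant probability measure $\mu$ and Dirichlet form $\E$. It is called \emph{supercontractive}, \emph{ultrabounded} or \emph{ultracontractive} if, for all $t>0$ and $1<p<q<+\infty$, it maps, respectively, $L^p$ into $L^q$, $L^p$ into $L^\infty$, or $L^1$ into $L^\infty$.

By the work of Gross \cite{Gro}, the first property is equivalent to the inequalities
\begin{equation}\label{LSI}
\int f^2\log\Big(\frac{|f|}{\|f\|_{2,\mu}}\Big)d\mu\le\varepsilon\,\E(f)+\beta(\varepsilon)\|f\|_{2,\mu}^2,\qquad\varepsilon>0.
\tag{LSI$_\varepsilon$}
\end{equation}
For ultracontractivity the classical theory leaves a gap. Davies and Simon \cite{DS} proved that \eqref{LSI} is necessary, and that it is sufficient if $\beta$ does not grow too fast. For instance, $\beta(\varepsilon)=\exp(C\varepsilon^{-\alpha})$ suffices for $\alpha<1$ but not for $\alpha=1$; see also \cite{Mah}. The Nash and Faber--Krahn inequalities \cite{Cou,Gri} give the sufficient condition
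\begin{equation}\label{FK}
\int_0\frac{dv}{v\Lambda(v)}<+\infty,
\end{equation}
where $\Lambda(v)$ is the infimum of the first Dirichlet eigenvalues of the sets of measure at most $v$. The converse results require regularity of the rates.

The same gap occurs for Markov chains. The bounds on the uniform mixing time given by the logarithmic Sobolev constant \cite{DSC} and by the integral in \eqref{FK} \cite{GMT} can be off by an unbounded factor \cite{Koz}. Diaconis and Saloff-Coste \cite[p.~720]{DSC} asked for a characterization of this time through the Dirichlet form, and Hermon \cite{Her} showed that comparable forms on graphs can have mixing times of different orders. This leaves the question of what exactly a lower bound on $\E$ does imply.

The question is especially natural for nonautonomous operators
\begin{equation}\label{op}
\A(t)\zeta=\mathrm{Tr}(Q(t,\cdot)D^2\zeta)+\langle b(t,\cdot),\nabla\zeta\rangle,\qquad Q\ge\Id .
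\end{equation}
Here $T(t)$ and $\mu$ give way to an evolution operator $G(t,s)$ and an evolution system of measures $\{\mu_t\}$, and many operators share the same measures. For $Q$ independent of $x$ and $b$ dissipative, Angiuli and Lorenzi \cite{AL}, extending \cite{RW}, characterized supercontractivity by \eqref{LSI} and ultraboundedness by the boundedness of the functions $G(t,s)e^{\lambda|x|^2}$. For ultracontractivity they gave the sufficient condition $\langle b(t,x),x\rangle\le-K|x|^\kappa$ for large $|x|$, with $\kappa>2$.

In this paper we find the exact counterpart of Gross's theorem for ultracontractivity. It involves Maz'ya's isocapacitary function
\begin{equation}\label{nu}
\nu_\mu(v)=\inf\Big\{\int_{\Rd}|\nabla f|^2d\mu:\ \mu(f\ge1)\ge v,\ \mu(f>0)\le\tfrac12\Big\},\qquad 0<v\le\tfrac12 .
\end{equation}
Our main result, Theorem \ref{char}, states that, if $\mu$ has a smooth positive density and $d\ge2$, then \emph{all the evolution operators preserving $\mu$ are ultracontractive if and only if \eqref{LSI} holds and}
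\begin{equation}\label{M}
\int_0^{1/2}\frac{dv}{\nu_\mu(v)}<+\infty .
\end{equation}
No restriction is placed on $\beta$. Moreover, the supremum of the uniform mixing times of these operators is comparable, with constants independent of $\mu$ and $d$, to
\begin{equation}\label{best}
\int_0^{1/2}\frac{dv}{\nu_\mu(v)}+\sup_{0<v\le1/2}\frac{v\log(1/v)}{\nu_\mu(v)} .
\end{equation}
Sufficiency holds for every evolution system of measures (Theorem \ref{suff}), and it covers cases where \eqref{FK} fails. Formula \eqref{best} is also the optimal bound for finite Markov chains, even among reversible ones (Theorem \ref{chains}).

Both terms in \eqref{best} have a history. Condition \eqref{M} comes from Maz'ya's work on elliptic problems \cite{Maz}, and it gives bounded eigenfunctions \cite{CM}. The second term is the capacitary form of the logarithmic Sobolev constant \cite{BR}. That incompressible drifts can increase exit times was shown in \cite{INRZ}. Our proof of sufficiency uses De Giorgi's truncations, but it controls all the levels simultaneously, because treating one level after the other leads back to conditions like \eqref{FK}. For necessity we use fast incompressible drifts to make the evolution one-dimensional.

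The word ``all'' cannot be removed, even under the assumptions of \cite{AL}. In Theorem \ref{example} we construct a smooth function $V$ in $\R^2$, with $D^2V\ge\Id$, such that, for constant $Q$, the form $\int\langle Q\nabla f,\nabla f\rangle e^{-V}dx$ generates an ultracontractive semigroup if and only if $Q$ is a multiple of the identity. We also add to $-\nabla V$ a rotation which preserves the measure and the dissipativity, and which makes the semigroup ultrabounded but not ultracontractive. The idea of a sequence of traps, of which the unperturbed process meets only one, is due to Kozma and Hermon \cite{Koz,Her} in the setting of graphs. Here it has to be reconciled with convexity in the plane.

The paper is organized as follows. Section \ref{s2} contains the assumptions and three lemmas. Sections \ref{s3} and \ref{s4} deal with sufficiency and necessity. The example is built in Section \ref{s5}. Section \ref{s6} treats one-dimensional diffusions and Markov chains.

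\subsection*{Notations}
We write $\|\cdot\|_{p,\mu}$ for the norm of $L^p(\Rd,\mu)$ and $\|G(t,s)\|_{p\to q}$ for the operator norm from $L^p(\Rd,\mu_s)$ to $L^q(\Rd,\mu_t)$. When the measure is clear, $\E(f)=\int|\nabla f|^2d\mu$, and $C_P$ is the best constant in the Poincar\'e inequality $\mathrm{Var}_\mu(f)\le C_P\E(f)$. Test functions, as in \eqref{nu}, are bounded and locally Lipschitz continuous. Except in Section \ref{s5} and in the remarks, $c$ and $C$ denote positive absolute constants which may change from line to line.

\section{Assumptions, definitions and preliminary results}\label{s2}
Let $I$ be $\R$ or an open right halfline, and let $\A(t)$ be as in \eqref{op}.

\begin{hyp}\label{hyp}
The coefficients $Q$ and $b$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$ for some $\alpha\in(0,1)$. The matrix $Q(t,x)$ is symmetric and $Q(t,x)\ge\Id$.
\end{hyp}

The case $Q\ge\eta_0\Id$ reduces to this one by rescaling time. Let $G_n(t,s)$ be the evolution operator of the equation $D_tu=\A(t)u$ in $B(0,n)$ with zero boundary values. For $0\le f\in C_b(\Rd)$, the functions $G_n(t,s)f$ increase to a bounded classical solution $G(t,s)f$ of the Cauchy problem with datum $f$ at time $s$. This defines an evolution operator with a positive kernel (see \cite[Sect.~2]{KLL}).

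\emph{We always assume that $G(t,s)$ has an evolution system of measures}, that is, a family of probability measures $\{\mu_t:t\in I\}$ such that
\[
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad s<t,\ f\in C_b(\Rd).
\]
If $\mu_t=\mu$ for all $t$, we say that $G(t,s)$ \emph{preserves} $\mu$.

The choice $f=1$ and the strong maximum principle give $G(t,s)1=1$. Hence $|G(t,s)f|^p\le G(t,s)|f|^p$ and $\|G(t,s)\|_{p\to p}\le1$ for $p\ge1$. Each $\mu_t$ is equivalent to the Lebesgue measure. The map $t\mapsto\mu_t$ is weakly continuous, since the maximum principle gives $\|G(t,s)f-f\|_\infty\le(t-s)\sup_{s\le r\le t}\|\A(r)f\|_\infty$ for $f\in C_c^\infty(\Rd)$.

\begin{defi}
As in \cite{AL}, $G(t,s)$ is \emph{ultrabounded} if $\sup_{t-s\ge\delta}\|G(t,s)\|_{p\to\infty}<+\infty$ for all $\delta>0$ and $p>1$. It is \emph{ultracontractive} if this also holds for $p=1$. Its \emph{uniform mixing time} $\tm(G)$ is the infimum of the numbers $\delta>0$ such that
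\[
\Big\|G(t,s)f-\int_{\Rd}f\,d\mu_s\Big\|_\infty\le\frac12\|f\|_{1,\mu_s},\qquad t-s\ge\delta,\ f\in C_b(\Rd).
\]
\end{defi}

We set $\nu=\inf_{t\in I}\nu_{\mu_t}$. This function is nondecreasing, and it is finite in $(0,1/2)$. For $0<v\le1/2$ let
\[
\sigma_1(v)=\int_0^v\frac{dw}{\nu(w)},\qquad
\sigma_2(v)=\sup_{0<w\le v}\frac{w\log(1/w)}{\nu(w)},\qquad
\sigma=\sigma_1+\sigma_2 .
\]

\begin{lemm}\label{energy}
Let $u=G(\cdot,s)f$ with $f\in C_b(\Rd)$, and let $\Phi(t,\xi)$ be smooth and convex in $\xi$. Then $U(t)=\int\Phi(t,u(t))d\mu_t$ is continuous in $[s,+\infty)$ and
\[
U(t)-U(r)\le\int_r^t\!\!\int_{\Rd}\big[\Phi_t(\tau,u)-\Phi_{\xi\xi}(\tau,u)|\nabla u|^2\big]d\mu_\tau\,d\tau,\qquad s<r<t .
\]
\end{lemm}

\begin{proof}
Continuity follows from that of $u$ and of $t\mapsto\mu_t$. For large $M$, the function $w=M(1+\tau-r)-\Phi(\tau,u)$ is nonnegative in $[r,t]\times\Rd$, and so is
\[
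g:=D_\tau w-\A(\tau)w=M-\Phi_t(\tau,u)+\Phi_{\xi\xi}(\tau,u)\langle Q\nabla u,\nabla u\rangle .
\]
By the maximum principle in $B(0,n)$, $w(t)\ge G_n(t,r)w(r)+\int_r^tG_n(t,\tau)g(\tau)d\tau$. We let $n\to+\infty$ by monotone convergence and integrate against $\mu_t$.
\end{proof}

The next two lemmas rest on standard truncation arguments.

\begin{lemm}\label{poinc}
Every $\mu_t$ satisfies $C_P\le12\sigma_1(1/2)$.
\end{lemm}

\begin{proof}
Since $\nu$ is monotone, $v\le\sigma_1(1/2)\nu(v)$. If $f\ge0$ and $\mu_t(f>0)\le1/2$, then
\[
\int f^2d\mu_t\le3\sum_{k\in\mathbb Z}4^k\mu_t(f\ge2^k)\le12\sigma_1(1/2)\sum_{k\in\mathbb Z}\int_{\{2^{k-1}<f<2^k\}}|\nabla f|^2d\mu_t .
\]
For a general $f$ with median $m$, apply this to $(f-m)_\pm$.
\end{proof}

Conversely, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{half}
\|f\|_{2,\mu}^2\le2C_P\E(f)\qquad\text{if }\mu(f\ne0)\le1/2 .
\end{equation}

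\begin{lemm}\label{lsicap}
If $\mu$ satisfies \eqref{LSI} for one pair $(\varepsilon,\beta)$, then
\[
\frac{v\log(1/v)}{\nu_\mu(v)}\le16\varepsilon+8e^{2\beta}C_P\sqrt v\log(1/v),\qquad0<v\le\tfrac12 .
\]
\end{lemm}

\begin{proof}
Let $f$ be admissible in \eqref{nu}; we may assume $0\le f\le1$. If $\mu(f>1/2)>e^{-2\beta}\sqrt v$, then \eqref{half} gives $\E(f)\ge e^{-2\beta}\sqrt v/(8C_P)$. Otherwise, let $g=(f-1/2)_+$. By Jensen's inequality and \eqref{LSI},
\[
\varepsilon\E(f)\ge\varepsilon\E(g)\ge\Big(\frac12\log\frac1{\mu(g>0)}-\beta\Big)\|g\|_{2,\mu}^2\ge\frac v{16}\log\frac1v .\qedhere
\]
\end{proof}

\section{A sufficient condition for ultracontractivity}\label{s3}
This section is devoted to the following result.

\begin{thm}\label{suff}
There is an absolute constant $C$ such that, for every $v\in(0,1/2]$,
\begin{equation}\label{main}
\|G(t,s)\|_{1\to\infty}\le Cv^{-2}\qquad\text{if }t-s\ge C\sigma(v),
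\end{equation}
and $\tm(G)\le C\sigma(1/2)$. In particular, $G(t,s)$ is ultracontractive if $\sigma(v)\to0$ as $v\to0^+$.
\end{thm}

The proof relies on two propositions. In both of them $f\in C_b(\Rd)$, $a\in\R$ and $v\in(0,1/2]$ satisfy $\sigma(v)<+\infty$ and
\begin{equation}\label{small}
\mu_t(G(t,s)f>a)\le v,\qquad t\ge s .
\end{equation}
We set $v_j=8^{-j}v$ for $j\ge0$ and, given $\lambda>0$, $z(t)=e^{\lambda(t-s)}(G(t,s)f-a)$.

The first proposition is a comparison principle for the whole family of truncations of $z$. When one truncation touches its barrier, the two neighbouring barriers determine the measure of a level set, so that $\nu$ is needed at one scale only.

\begin{prop}\label{barrier}
There is an absolute constant $C_1$ with the following property. Let $0\le\ell_0<\ell_1<\dots$ tend to $+\infty$, let $\delta_j=\ell_{j+1}-\ell_j$, and let $m_j>0$. Assume that, for all $j\ge0$,
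\begin{equation}\label{cond}
\delta_{j+1}\le16\delta_j,\qquad m_j-m_{j+1}=\delta_jv_j,\qquad C_1\lambda(m_j+\ell_{j+1}v_j)\le\delta_j\,\nu(v_j/68),
\end{equation}
and $\|(z(s)-\ell_j)_+\|_{1,\mu_s}<m_j$. Then $\|(z(t)-\ell_{j+1})_+\|_{1,\mu_t}\le m_j$ for all $j\ge0$ and $t\ge s$.
\end{prop}

\begin{proof}
Fix $\varphi\in C^\infty(\R)$ with $\varphi=0$ in $(-\infty,0]$, $\varphi''>0$ in $(0,1)$ and $\varphi(\xi)=\xi-1/2$ in $[1,+\infty)$. Set
\[
\Phi_j(\xi)=\delta_j\varphi\Big(\frac{\xi-\ell_j}{\delta_j}\Big),\qquad U_j(t)=\int_{\Rd}\Phi_j(z(t))d\mu_t .
\]
Since $(\xi-\ell_{j+1})_+\le\Phi_j(\xi)\le(\xi-\ell_j)_+$, we have $U_j(s)<m_j$, and it suffices to show that $U_j(t)<m_j$ for all $j$ and $t$.

Suppose not. In a bounded time interval $z$ is bounded, so only finitely many $U_j$ are nonzero. Hence there is a first time $t_0>s$ at which $U_j(t_0)=m_j$ for some $j$, and $U_i(t_0)\le m_i$ for all $i$. By continuity, for $t$ in a left neighbourhood of $t_0$,
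\begin{equation}\label{touch}
U_j-U_{j+1}\ge\tfrac12\delta_jv_j,\qquad U_{j-1}-U_j\le2\delta_{j-1}v_{j-1}\quad(\text{if }j\ge1).
\end{equation}

The function $\Phi_{j-1}-\Phi_j$ is nonnegative, and it is at least $\delta_{j-1}/2$ in $[\ell_j,+\infty)$. The second inequality in \eqref{touch}, or \eqref{small} if $j=0$, thus gives
\begin{equation}\label{up}
\mu_t(z>\ell_j)\le32v_j .
\end{equation}
Next, $\Phi_j-\Phi_{j+1}\le\min\{(\xi-\ell_j)_+,17\delta_j\}$. By \eqref{up} and the first inequality in \eqref{touch},
\[
\frac12\delta_jv_j\le\frac{\delta_j}{128}\,32v_j+17\delta_j\,\mu_t\Big(z\ge\ell_j+\frac{\delta_j}{128}\Big).
\]
So the last measure is at least $v_j/68$.

On the interval $[\ell_j+\delta_j/256,\ell_j+\delta_j/128]$ we have $\Phi_j''\ge c/\delta_j$. We truncate $z$ to this interval and rescale it to take values in $[0,1]$. By \eqref{small}, the resulting function is admissible for $\nu(v_j/68)$. Therefore
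\begin{equation}\label{diss}
\int_{\Rd}\Phi_j''(z)|\nabla z|^2d\mu_t\ge c\,\delta_j\,\nu(v_j/68).
\end{equation}
On the other hand, $\xi\Phi_j'(\xi)\le\Phi_j(\xi)+\ell_{j+1}\chi_{\{\xi>\ell_j\}}$, so that
\[
\lambda\int_{\Rd}z\,\Phi_j'(z)d\mu_t\le\lambda(m_j+32\ell_{j+1}v_j)\le32C_1^{-1}\delta_j\,\nu(v_j/68).
\]
We apply Lemma \ref{energy} to $\Phi(t,\xi)=\Phi_j(e^{\lambda(t-s)}(\xi-a))$. If $C_1$ is large enough, we find that $U_j$ is strictly decreasing in a left neighbourhood of $t_0$. This contradicts the choice of $t_0$.
\end{proof}

\begin{prop}\label{decay}
There is an absolute constant $C_2$ such that, if $t-s\ge C_2\sigma(v)$, then
\[
\|(G(t,s)f-a)_+\|_{p,\mu_t}\le2v\,\|(f-a)_+\|_{p,\mu_s},\qquad p\in\{1,\infty\}.
\]
\end{prop}

\begin{proof}
By homogeneity, assume $\|(f-a)_+\|_{p,\mu_s}\le1$. Let
\[
\theta_j=\sum_{i\ge0}2^{-|i-j|}\frac{v_i}{\nu(v_i/68)}>0 .
\]
Then $1/2\le\theta_{j+1}/\theta_j\le2$ and $\theta_j\le C\sigma_2(v)/\log(1/v)$. Since $\nu$ is monotone, $\sum_j\theta_j\le C\sigma_1(v)$. We choose $\lambda=c\log(1/v)/\sigma_2(v)$ with $c$ so small that $\varepsilon_j:=7C_1\lambda\theta_j\le1$ for all $j$. Then
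\[
P:=\prod_{j\ge0}(1+\varepsilon_j)\le e^{C\lambda\sigma_1(v)},
\]
and $Pe^{-\lambda(t-s)}\le v$ if $t-s\ge C_2\sigma(v)$. So it suffices to prove that $\|z(t)_+\|_{p,\mu_t}\le2P$. The last condition in \eqref{cond} follows from
\begin{equation}\label{cond2}
\varepsilon_j(m_j+\ell_{j+1}v_j)\le7\delta_jv_j .
\end{equation}

{\em Step 1: $p=1$.} Take $\ell_0=0$, $m_j=\prod_{i\ge j}(1+\varepsilon_i)>1$ and $\delta_j=\varepsilon_jm_{j+1}/v_j$. Then
\[
\frac{\delta_{j+1}}{\delta_j}=\frac{8\varepsilon_{j+1}}{\varepsilon_j(1+\varepsilon_{j+1})}\in[2,16].
\]
Hence $\ell_j\to+\infty$ and $\ell_{j+1}\le2\delta_j$. Since $m_j\le2m_{j+1}$, \eqref{cond2} holds. Proposition \ref{barrier} with $j=0$ and \eqref{small} give $\|z(t)_+\|_{1,\mu_t}\le m_0+\delta_0v_0\le2P$.

{\em Step 2: $p=\infty$.} Fix $\eta\in(0,1]$ and take $\ell_0=1$, $\delta_j=(\varepsilon_j+\eta)\ell_j$ and $m_j=\sum_{i\ge j}\delta_iv_i$. Then $\ell_j\to+\infty$, $\ell_{j+1}\le3\ell_j$, $\delta_{j+1}\le6\delta_j$ and $m_j\le4\delta_jv_j$. So \eqref{cond2} holds, and
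\[
\|(z(t)-\ell_{j+1})_+\|_{1,\mu_t}\le4\ell_{j+1}v_j .
\]
Letting $\eta\to0^+$ gives $\|(z(t)-P)_+\|_{1,\mu_t}\le4Pv_j$. Letting $j\to+\infty$ gives $z(t)\le P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $t-s\ge C_2\sigma(v)$, $0\le f\in C_b(\Rd)$ and $u=G(t,s)f$. Since $\sigma$ is nondecreasing, Proposition \ref{decay} can be used with any smaller value of $v$.

{\em Step 1.} Let $\|f\|_{1,\mu_s}=1$. For $a\ge1/v$, Markov's inequality gives \eqref{small} with $1/a$ in place of $v$. Hence $\|(u-a)_+\|_{1,\mu_t}\le2/a$, and
\[
\int_{\Rd}u^{3/2}d\mu_t=\frac34\int_0^{+\infty}a^{-1/2}\|(u-a)_+\|_{1,\mu_t}\,da\le3v^{-1/2}.
\]
Using $|G(t,s)f|^q\le G(t,s)|f|^q$, we obtain
\begin{equation}\label{gain}
\|G(t,s)\|_{q\to3q/2}\le Cv^{-1/(3q)},\qquad q\ge1 .
\end{equation}

{\em Step 2.} Let $f\le1$ and $a=\|f\|_{1,\mu_s}^{1/2}>0$. If $a\le v$, then \eqref{small} holds with $a$ in place of $v$, and so $u\le3a$. If $a>v$, then $u\le1$. In both cases $u\le3v^{-1}\|f\|_{1,\mu_s}^{1/2}$.

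Now let $\|f\|_{3,\mu_s}=1$ instead. Write $f=\min\{f,1\}+\sum_{k\ge0}2^kf_k$, where $f_k=\min\{(2^{-k}f-1)_+,1\}$. Since $\|f_k\|_{1,\mu_s}\le8^{-k}$, we get $u\le1+3v^{-1}\sum_k2^{-k/2}$. Thus $\|G(t,s)\|_{3\to\infty}\le C/v$.

{\em Step 3.} If $t-s\ge4C_2\sigma(v)$, we split $[s,t]$ into four equal parts. We use \eqref{gain} with $q=1,3/2,9/4$ on the first three and Step 2 on the last. This proves \eqref{main}.

Finally, by Lemma \ref{energy} with $\Phi=\xi^2$ and Lemma \ref{poinc}, the $L^2$-norm of a solution with zero mean decays at least at the exponential rate $1/(12\sigma_1(1/2))$. Using \eqref{main} with $v=1/2$ at both ends of $[s,t]$, and this decay in between, we get $\tm(G)\le C\sigma(1/2)$.
\end{proof}

\begin{rmk}\label{double}
Suppose that the measures $\mu_t$ satisfy, uniformly in $t$, a Poincar\'e inequality and \eqref{LSI} with $\beta(\varepsilon)=\exp(C\varepsilon^{-\alpha})$, where $0<\alpha<1$. Lemma \ref{lsicap}, with $\varepsilon$ chosen so that $e^{2\beta(\varepsilon)}=v^{-1/4}$, gives $v\log(1/v)/\nu(v)=O((\log\log(1/v))^{-1/\alpha})$. Hence $\sigma(v)\to0$, and Theorem \ref{suff} applies.
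\end{rmk}

\section{Necessity of the condition}\label{s4}
In this section $\mu=e^{-V}dx$ is a probability measure with $V\in C^\infty(\Rd)$, $I=\R$ and $\nu=\nu_\mu$. We denote by $T(t)$ the symmetric semigroup of $\A_0=\Delta-\langle\nabla V,\nabla\rangle$.

\begin{thm}\label{char}
Let $d\ge2$. The following properties are equivalent.
\begin{enumerate}[\rm(i)]
\item Every evolution operator which satisfies Hypotheses \ref{hyp} and preserves $\mu$ is ultracontractive.
\item Every such operator with $Q=\Id$ is ultrabounded.
\item The measure $\mu$ satisfies \eqref{M}, and \eqref{LSI} for all $\varepsilon>0$.
\end{enumerate}
Moreover, there are absolute constants $c,C>0$ such that
\begin{equation}\label{two}
c\,\sigma(1/2)\le\sup_G\tm(G)\le C\sigma(1/2),
\end{equation}
where the supremum is taken over the operators in {\rm(i)}, or over those in {\rm(ii)}.
\end{thm}

We need a lemma, which provides operators preserving $\mu$, and two propositions.

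\begin{lemm}\label{pres}
Let $Q$ be constant and $b=-Q\nabla V+\gamma$, where $\gamma(t,x)$ is smooth and $\mathrm{div}(e^{-V}\gamma)=0$. Assume that $\langle\gamma(t,x),x\rangle=0$ for large $|x|$, locally uniformly in $t$. Then $G(t,s)$ preserves $\mu$. If $\gamma$ is independent of $t$, the adjoint semigroup in $L^2(\Rd,\mu)$ corresponds to $-\gamma$.
\end{lemm}

\begin{proof}
The function $w=1-G(\cdot,s)1$ is a bounded solution with zero initial datum. Let $\chi_n(x)=\chi(|x|/n)$ be standard cut-off functions. For large $n$ we have $\langle\gamma,\nabla\chi_n\rangle=0$, and integration by parts gives
\[
\frac d{dt}\int\chi_n^2w^2d\mu\le2\int w^2\langle Q\nabla\chi_n,\nabla\chi_n\rangle d\mu=O(n^{-2}).
\]
So $G(t,s)1=1$. The adjoint of $G_n(t,s)$ with respect to $\mu$ is the Dirichlet evolution operator on $[s,t]$ corresponding to $-\gamma(t+s-\cdot,\cdot)$. We let $n\to+\infty$ and apply the first part of the proof to this field. It follows that the adjoint of $G(t,s)$ fixes the constants.
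\end{proof}

Let $\mathcal G_t$ be the set of the operators $G(t,0)$ given by Lemma \ref{pres} for $Q=\Id$ and $\gamma\in C_c^\infty((0,t)\times\Rd;\Rd)$.

\begin{prop}\label{stir}
Let $d\ge2$ and assume that $\|S\|_{2\to\infty}\le N$ for all $S\in\mathcal G_t$. Then $\|(KT(t/n))^n\|_{2\to\infty}\le N$ for every $n\ge1$ and every conditional expectation $K$ in $L^2(\Rd,\mu)$.
\end{prop}

\begin{proof}
We use two known facts. First, there is a diffeomorphism of $\Rd$ onto $(0,1)^d$ carrying $\mu$ to the Lebesgue measure \cite{GS}. Second, for $d\ge2$, every probability measure on $[0,1]^d\times[0,1]^d$ with Lebesgue marginals is a weak limit of the laws of $(x,\Psi_i(x))$, where the $\Psi_i$ are time-one maps of smooth, time-dependent, divergence-free fields with compact support in the open cube \cite{BG}.

Hence $K$ is a limit, in the weak operator topology, of operators $R:f\mapsto g(1)$. Here $g$ solves $D_\tau g=\langle\gamma,\nabla g\rangle$, $g(0)=f$, for some $\gamma\in C_c^\infty((0,1)\times\Rd;\Rd)$ with $\mathrm{div}(e^{-V}\gamma)=0$.

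Let $G^\varepsilon$ correspond to the field $\varepsilon^{-1}\gamma(\cdot/\varepsilon,\cdot)$. For $f\in C_c^\infty(\Rd)$, the maximum principle gives
\[
\|G^\varepsilon(\varepsilon,0)f-Rf\|_\infty\le\varepsilon\sup_{0\le\tau\le1}\|\A_0g(\tau)\|_\infty .
\]
So $G^\varepsilon(\varepsilon,0)\to R$ strongly in $L^2(\Rd,\mu)$. Alternating such intervals of length $\varepsilon$ with intervals of length $t/n-\varepsilon$ where $\gamma=0$, we see that every product $R_nT(t/n)\cdots R_1T(t/n)$ is a strong limit of elements of $\mathcal G_t$. The condition $\|S\|_{2\to\infty}\le N$ is closed in the weak operator topology. We can therefore replace $R_1,\dots,R_n$ by $K$, one at a time.
\end{proof}

\begin{prop}\label{slow}
Under the assumptions of Proposition \ref{stir}, $\sigma_1(1/2)\le C(t+NC_P)$.
\end{prop}

\begin{proof}
We may assume $C_P<+\infty$. We construct a function with large maximum and small $L^2$-norm which decreases at most with unit speed under $KT(\cdot)$, for a suitable $K$.

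{\em Step 1.} For $k\in\mathbb Z$ let $y_k=\sup\{v:\nu(v)<8^{-k}\}$, with $\sup\emptyset=0$. Then $\sigma_1(1/2)\le8\sum_k8^ky_k$. Let $\ell_*=4C_P^{1/3}$. The indices with $2^k<8\ell_*$ contribute at most $CC_P$ to the sum, and $N\ge1$. So it suffices to prove that
\begin{equation}\label{goal}
\Sigma:=\sum_{k\in F}8^ky_k\le C(t+NC_P)
\end{equation}
for every nonempty finite set $F$ of indices with $2^k\ge8\ell_*$ and $y_k>0$.

For $k\in F$ choose $f_k$ with values in $[0,1]$ such that $\E(f_k)<8^{-k}$, $\mu(f_k>0)\le1/2$ and $\mu(f_k=1)>y_k/2$. After multiplication by a cut-off function, we may assume that $f_k$ has compact support. Set $w_0=\max_{k\in F}2^kf_k$. Only the indices with $2^k>\ell$ matter above a level $\ell>0$. Hence, using \eqref{half} and Chebyshev's inequality for the second estimate,
\begin{equation}\label{w0}
\E((w_0-\ell)_+)\le\frac2\ell,\qquad\mu(w_0>\ell)\le\frac{4C_P}{\ell^3}.
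\end{equation}
In particular, $\mu(w_0>\ell_*/2)\le1/2$.

By mollification and the density of Morse functions, we can approximate $w_0$, uniformly and in $H^1(\Rd,\mu)$, by a function $w\in C_c^\infty(\Rd)$ with finitely many critical points in $\{w\ge\ell_*\}$. If the approximation is good enough, then for all $k\in F$
\begin{equation}\label{w}
\mu(w>\ell_*)\le\frac12,\qquad\mu(w>2^{k-1})\ge\frac{y_k}2,\qquad\int_{\{w>2^{k-2}\}}|\nabla w|^2d\mu\le C2^{-k}.
\end{equation}

{\em Step 2.} For $\ell\in J=(\ell_*,\max w)$ set
\[
m(\ell)=\mu(w>\ell),\qquad p(\ell)=-\int_{\{w>\ell\}}\A_0w\,d\mu .
\]
The law of $w$ is absolutely continuous in $J$, so $m$ and $p$ are absolutely continuous functions. At regular values $p(\ell)=\int_{\{w=\ell\}}|\nabla w|e^{-V}d\mathcal H^{d-1}$. By the coarea formula, $p$ is the density in $J$ of the image of $|\nabla w|^2\mu$ under $w$.

Each level set $\{w=\ell\}$, $\ell\in J$, disconnects $\Rd$. It is therefore infinite and contains a regular point. Near that point the surface integrals for the nearby levels are bounded from below, and so $p(\ell)>0$.

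Fix $0<\eta<\min_Fy_k/4$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ near $\ell_*$ and $\zeta=1$ in $[2\ell_*,+\infty)$. Define
\[
g=\frac{\zeta\,(m-\eta)_+}p,\qquad h=\int_0^wg(\ell)\,d\ell ,
\]
with $g=0$ outside $J$. Then $g\in W^{1,1}(J)$ has compact support, and $(gp)'\ge m'$ almost everywhere. By \eqref{w} and the Cauchy--Schwarz inequality,
\begin{equation}\label{hmax}
\max h\ge\sum_{k\in F}\frac{y_k}4\int_{2^{k-2}}^{2^{k-1}}\frac{d\ell}{p(\ell)}\ge c\,\Sigma .
\end{equation}
Moreover, $\E(h)=\int_Jg^2p\,d\ell\le\int_Jgm\,d\ell=\int h\,d\mu$. So \eqref{half} gives $\|h\|_{2,\mu}\le2C_P$.

{\em Step 3.} Let $K$ be the conditional expectation given $w$. Choose smooth functions $g_i\to g$ in $W^{1,1}(J)$, supported in a fixed compact subset of $J$. Let $h_i=\int_0^wg_i\,d\ell$. Then $h_i\in C_c^\infty(\Rd)$, $Kh_i=h_i$, and $h_i\to h$ uniformly. For $\psi\in C_b^1(\R)$,
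\[
\int\psi(w)\A_0h_i\,d\mu=-\int_J\psi'g_ip\,d\ell=\int_J\psi\,(g_ip)'\,d\ell .
\]
The equality of the outer terms extends to bounded Borel functions $\psi$. For $0\le\psi\le1$ we get
\[
\int\psi(w)(\A_0h_i+1)d\mu\ge\int_J\psi\,[(g_ip)'-m']\,d\ell\ge-\|((g_i-g)p)'\|_{L^1(J)} .
\]
Thus $\kappa_i:=\|(K\A_0h_i+1)_-\|_{1,\mu}$ tends to $0$.

For fixed $i$ we have $KT(\delta)h_i=h_i+\delta K\A_0h_i+O(\delta^2)$ uniformly. The operator $KT(\delta)$ is positive, and it preserves constants and integrals. By iteration,
\[
(KT(t/n))^nh_i\ge h_i-t-r_{i,n},\qquad\|r_{i,n}\|_{1,\mu}\le t\kappa_i+O(1/n).
\]
By Proposition \ref{stir}, the left-hand side is at most $N\|h_i\|_{2,\mu}$. Letting first $n$ and then $i$ tend to $+\infty$, we obtain $h\le t+2NC_P$. Together with \eqref{hmax}, this is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
We recall from \cite{DS} that, for a symmetric Markov semigroup, the bound $\|T(\varepsilon)\|_{2\to\infty}\le e^\beta$ implies \eqref{LSI} for the pair $(\varepsilon,\beta)$. The implication (i)$\Rightarrow$(ii) is trivial.

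``(ii)$\Rightarrow$(iii)'' The semigroup $T(t)$ is ultrabounded, so \eqref{LSI} holds. The operators $T(t)$ are also of Hilbert--Schmidt type, so $C_P<+\infty$. Moreover, $\sup_{S\in\mathcal G_1}\|S\|_{2\to\infty}<+\infty$. Indeed, otherwise we could place in each interval $(n,n+1)$, $n\ge1$, a field for which this norm exceeds $n$, and the resulting evolution operator would violate (ii). Proposition \ref{slow} now gives \eqref{M}.

``(iii)$\Rightarrow$(i)'' By \eqref{M}, $\sigma_1(v)\to0$ as $v\to0^+$, and $C_P<+\infty$ by Lemma \ref{poinc}. Lemma \ref{lsicap} gives $\limsup_{v\to0^+}\sigma_2(v)\le16\varepsilon$ for every $\varepsilon>0$. So Theorem \ref{suff} applies.

The upper bound in \eqref{two} is part of Theorem \ref{suff}. For the lower bound, let $t$ exceed $\tm(G)$ for all the operators in (ii). Then $\|S\|_{2\to\infty}\le3/2$ for all $S\in\mathcal G_t$, and in particular for $T(t)$. By the spectral theorem, $C_P\le t/\log2$. Proposition \ref{slow} gives $\sigma_1(1/2)\le Ct$, and Lemma \ref{lsicap} gives $\sigma_2(1/2)\le Ct$.
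\end{proof}

\section{Ultracontractivity is not a property of the invariant measure}\label{s5}
We now show that operators with the same invariant measure can behave differently, even under the dissipativity assumption of \cite{AL}.

\begin{thm}\label{example}
There is a probability measure $\mu=e^{-V}dx$ in $\R^2$, with $V$ smooth and $D^2V\ge\Id$, having the following properties. For a constant positive definite matrix $Q$, let $T_Q(t)$ be the symmetric semigroup of $\mathrm{Tr}(QD^2)-\langle Q\nabla V,\nabla\rangle$.
\begin{enumerate}[\rm(i)]
\item $\|T_{\Id}(t)\|_{1\to\infty}\le\exp(\exp(C/t))$ for $0<t\le1$.
\item If $Q$ is not a multiple of $\Id$, then $\|T_Q(t)\|_{p\to\infty}=+\infty$ for all $t>0$ and $p<+\infty$.
\item There is a smooth field $b$, with $\langle\nabla b\,\xi,\xi\rangle\le-|\xi|^2$, such that the semigroup $T_+(t)$ of $\Delta+\langle b,\nabla\rangle$ preserves $\mu$ and is ultrabounded, but $\|T_+(t)\|_{1\to q}=+\infty$ for all $t>0$ and $q>1$.
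\end{enumerate}
\end{thm}

\begin{rmk}
Take a nonscalar $Q$ with $\Id\le Q\le(1+\varepsilon)\Id$. Every inequality with the energy on its larger side passes from the form of $T_{\Id}$ to that of $T_Q$. So no family of such inequalities can characterize the ultracontractivity of a single symmetric semigroup. By Remark \ref{double}, $C/t$ in (i) cannot be replaced by $Ct^{-\alpha}$ with $\alpha<1$.
\end{rmk}

\subsection{The construction}
Fix $L>8$ and a nonnegative $\chi\in C_c^\infty((8,L))$ such that $r|\chi'(r)|\le1$ and $\int\chi(r)r^{-1}dr\ge\pi/3$; this is possible for large $L$. Fix a smooth $h$ with $h=0$ in $[0,3]$, $0\le h''\le1$, $h''=1$ in $[4,L]$ and $h''=0$ in $[L+1,+\infty)$.

Let $k_0$ be large. For $k\ge k_0$ set $\phi_k=\log\log\log k$ and
\[
(t_k,\alpha_k)=\begin{cases}
(1/(k\log k),\ \phi_k),&k\equiv0\pmod3,\\
(k^{-3},\ \phi_k+\pi/3),&k\equiv2\pmod3,\\
(k^{-3},\ \phi_k+2\pi/3),&k\equiv1\pmod3,
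\end{cases}
\]
\[
a_k=(k!)^{20},\qquad r_k=t_ka_k,\qquad\rho_k=k^{-6}a_k .
\]
Thus $k\rho_k<r_k<k^{-14}\rho_{k+1}$. Let $e_k$ be the unit vector with argument $\alpha_k$, and let $D_k(x)$ be the distance from $x$ to the ray $[0,+\infty)e_k$. We define the convex functions
\[
F_k(x)=\max\{0,\ D_k(x)-\rho_k,\ 2(|x|-r_k)\},\qquad H_k(x)=r_kh(|x|/r_k),
\]
\[
V_0(x)=\frac{|x|^2}2+\sum_{k\ge k_0}a_{k+1}(F_k(x)+H_k(x)).
\]
The function $F_k$ vanishes for $|x|\le\rho_k$ and is radial for $|x|\ge2r_k$. In between, it creates a narrow valley along $e_k$, which takes a time of order $t_k$ to descend.

We also need a rotation. Let $x^\perp=(-x_2,x_1)$ and
\[
\gamma(x)=\omega(|x|)x^\perp,\qquad\omega(r)=\sum_{k>k_0,\ 3|k}\kappa_k\frac{a_{k+1}}{r_k}\chi\Big(\frac r{r_k}\Big).
\]
For $8r_k\le|x|\le Lr_k$, $V_0$ is radial and $V_0'(r)\le a_{k+1}(3+h'(r/r_k))\le a_{k+1}r/r_k$. So we can choose $\kappa_k\in(0,1]$ such that
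\begin{equation}\label{turn}
\int_{8r_k}^{Lr_k}\frac{\omega(r)}{V_0'(r)}\,dr=\frac\pi3 .
\end{equation}
In the same annulus $D^2H_k\ge(2r_k)^{-1}\Id$, while the symmetric part of $\nabla\gamma$ has norm $r|\omega'|/2\le a_{k+1}/(2r_k)$. Hence
\begin{equation}\label{mono}
\text{both the fields }\sum_ka_{k+1}\nabla H_k\pm\gamma\text{ are monotone.}
\end{equation}

The theory of maximal monotone operators \cite{Bre} now gives, for every initial point, Lipschitz continuous solutions of
\[
(\mathrm F_Q)\quad x'\in-Q\,\partial V_0(x),\qquad\qquad(\mathrm F_\pm)\quad x'\in-\partial V_0(x)\pm\gamma(x).
\]
For $(\mathrm F_Q)$ one uses the scalar product defined by $Q^{-1}$. All these solutions tend to $0$.

\begin{prop}\label{flow}
Every solution of $(\mathrm F_{\Id})$ or $(\mathrm F_+)$ satisfies $|x(t)|\le e^{C/t}$ for $0<t\le1$. For $(\mathrm F_-)$, and for $(\mathrm F_Q)$ with $Q$ nonscalar, the supremum of $|x(t)|$ over all solutions is infinite for every $t>0$.
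\end{prop}

\begin{proof}
For $k>k_0$ let
\[
Z_k=\{\rho_k\le|x|<\rho_{k+1}\},\qquad\Omega_k=\{x\in Z_k:D_k(x)\le\rho_k,\ |x|\le r_k\},
\]
and write $\hat x=x/|x|$. At $x\in Z_k$ every subgradient of $V_0$ has the form $A\hat x+B\nabla D_k(x)$, with $A\ge a_k$ and $B\ge0$. Moreover:
\begin{itemize}
\item $B=0$ unless $D_k(x)\ge\rho_k$ and $|x|\le2r_k$;
\item $A+B\ge a_{k+1}$ if $x\notin\Omega_k$;
\item $A\le Ca_k$ if $|x|<r_k$.
\end{itemize}
If $\langle x,e_k\rangle\le0$, then $\nabla D_k=\hat x$. Otherwise $\nabla D_k$ is the unit normal to $e_k$ on the side of $x$. In both cases $\langle\nabla D_k,x\rangle=D_k$ and $\langle\nabla D_k,e_k\rangle\le0$.

{\em Step 1: crossing $Z_k$ under $(\mathrm F_{\Id})$ or $(\mathrm F_\pm)$.} The radius decreases with speed $A+BD_k/|x|$. This speed is always at least $a_k$. It is at least $k^{-6}a_{k+1}$ outside $\Omega_k$, and at least $a_{k+1}$ for $|x|>2r_k$. So the time spent in $Z_k\setminus\Omega_k$ is at most $2k^{-6}$.

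By \eqref{turn}, if $3|k$, a solution of $(\mathrm F_\pm)$ turns by $\pm\pi/3$ between the radii $\rho_{k+1}$ and $3r_k$. In all the other cases this part of the motion is radial. For $|x|\le3r_k$, the angle between $x$ and $e_k$ does not increase.

We say that a solution is \emph{captured} in $Z_k$ if it visits $\Omega_k\cap\{|x|>k\rho_k\}$, where this angle is at most $\arcsin(1/k)$. We have the following facts.
\begin{enumerate}[(a)]
\item The time spent in $Z_k$ is at most $2t_k$, and at most $2k^{-5}$ if the solution is not captured. A captured solution leaves $Z_k$ with argument $\alpha_k+O(1/k)$.
\item If the angle exceeds $\pi/2$ at radius $3r_k$, then the rest of the motion in $Z_k$ is radial, and the solution is not captured.
\item If the angle is at most $5\pi/12$ at radius $3r_k$, then the solution spends a time at least $ct_k$ in $Z_k$. In particular, it is captured.
\end{enumerate}
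Only (c) needs a further argument. At radius $r_k$ we have $\langle x,e_k\rangle\ge r_k/4$. Afterwards $\langle x',e_k\rangle\ge-Ca_k$, and at the exit $\langle x,e_k\rangle\le\rho_k$. This gives the lower bound on the time.

{\em Step 2: itineraries.} In $Z_k$ we measure arguments relative to $\phi_k$. They are given up to errors which are small when $k_0$ is large. The errors do not accumulate, because every capture resets them.

Let $3|k$. A solution captured in $Z_k$ leaves it with argument $0$. By (c), it is captured in $Z_{k-1}$ and then in $Z_{k-2}$, so it enters $Z_{k-3}$ with argument $2\pi/3$.

Now consider a solution entering a zone $Z_j$, $3|j$, with argument $2\pi/3$.
\begin{itemize}
\item Under $(\mathrm F_{\Id})$ it is not captured in $Z_j$. It is captured in $Z_{j-1}$ and $Z_{j-2}$.
\item Under $(\mathrm F_+)$ it turns to $\pi$. It is not captured in $Z_j$ or $Z_{j-1}$, and it is captured in $Z_{j-2}$.
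\item Under $(\mathrm F_-)$ it turns to $\pi/3$, and (c) applies in all three zones.
\end{itemize}
In each case it enters $Z_{j-3}$ with argument $2\pi/3$ again.

Thus a solution of $(\mathrm F_{\Id})$ or $(\mathrm F_+)$ is captured in at most one zone whose index is a multiple of $3$. By (a), it reaches the radius $\rho_k$ within the time
\[
\frac2{k\log k}+\sum_{j\ge k}2j^{-3}\le\frac3{k\log k}.
\]
Since $\log\rho_k\le20k\log k$, the first assertion follows. Since $\sum_{3|j}t_j=+\infty$, the assertion on $(\mathrm F_-)$ follows from (c).

{\em Step 3: nonscalar $Q$.} Here the constants may depend on $Q$. Let $\lambda_1<\lambda_2$ be its eigenvalues. Let $e$ be a unit eigenvector for $\lambda_1$, with argument $\vartheta$, and set $\psi=\arg x-\vartheta$.

For large $n$, let $\mathcal K_n$ be the interval of the indices $k$ with $|\phi_k+\pi/3-\vartheta-2\pi n|\le\pi/24$. By the choice of $\phi_k$, $\sum_{k\in\mathcal K_n}t_k\to+\infty$. For $k\in\mathcal K_n$, the angle $\psi_k=\alpha_k-\vartheta-2\pi n$ satisfies $|\psi_k|\le3\pi/8$.

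Suppose that $x\in Z_k$ and $\max\{0,\psi_k\}<\psi<\pi/2$. Every subgradient at $x$ then makes an angle $\tilde\psi\in[\psi,\psi+\pi/2)$ with $e$. Therefore $-\psi'$ is a positive multiple of
\[
\lambda_1\sin(\tilde\psi-\psi)+(\lambda_2-\lambda_1)\cos\psi\sin\tilde\psi\ge0 .
\]
Symmetrically, $\psi'\ge0$ if $-\pi/2<\psi<\min\{0,\psi_k\}$.

We start from $\frac12\rho_{m+1}e$, where $m=\max\mathcal K_n$. In each annulus $2r_k<|x|<\rho_{k+1}$ the motion is a time change of $x'=-Qx$. So $|x|$ decreases there, and the zones are crossed in decreasing order. By the sign of $\psi'$, we have $|\psi|\le3\pi/8$ in all the zones with $k\in\mathcal K_n$.

Since $\rho_{k+1}/r_k\to+\infty$, the linear flow gives $\psi=o(1)$ at radius $3r_k$, as $n\to+\infty$. In the rest of $Z_k$, $\psi$ stays within $o(1)$ of the interval with endpoints $0$ and $\psi_k$. The linear form $\ell(x)=\langle Q^{-1}x,e_k\rangle$ satisfies $\ell(e_k)\ge1/\lambda_2$ and $\ell(e)\ge\cos(3\pi/8)/\lambda_1$. Hence $\ell(x)\ge cr_k$ at the last time when $|x|=r_k$. From then until the exit from $Z_k$,
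\[
\ell(x)'=-\langle A\hat x+B\nabla D_k,e_k\rangle\ge-Ca_k ,
\]
and at the exit $\ell(x)\le\rho_k/\lambda_1$. So the solution spends a time at least $ct_k$ in every $Z_k$ with $k\in\mathcal K_n$. Letting $n\to+\infty$ completes the proof.
\end{proof}

\subsection{From the flow to the semigroup}
\begin{proof}[Proof of Theorem \ref{example}]
Let $\tilde F_k$ be the convolution of $F_k$ with a radial mollifier of radius at most $1$. We choose the radii so small that $\sum_ka_{k+1}\|\tilde F_k-F_k\|_\infty\le1/2$. We define $V$ as $V_0$, with $\tilde F_k$ in place of $F_k$, plus a normalizing constant.

Then $V$ is smooth, $D^2V\ge\Id$, and $V$ is radial on the support of $\gamma$. So $\mathrm{div}(e^{-V}\gamma)=0$. By \eqref{mono}, the fields $b_\pm=-\nabla V\pm\gamma$ satisfy $\langle\nabla b_\pm\,\xi,\xi\rangle\le-|\xi|^2$. By Lemma \ref{pres}, the semigroups $T_\pm(t)$ of $\Delta+\langle b_\pm,\nabla\rangle$ preserve $\mu$ and are adjoint to each other.

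{\em Step 1.} Let $T(t)$ be one of $T_Q(t)$, $T_\pm(t)$, with drift $b$ and diffusion matrix $Q$. Let $X$ solve $dX=b(X)dt+\sqrt{2Q}\,dW$, and let $x(\cdot)$ solve the corresponding inclusion with the same initial point.

If $F$ and $\tilde F$ are convex, $|F-\tilde F|\le1/2$ and $\xi\in\partial F(x)$, then $\langle\nabla\tilde F(y)-\xi,y-x\rangle\ge-1$. Together with \eqref{mono}, this gives
\[
\langle Q^{-1}(b(y)-x'(t)),y-x(t)\rangle\le1\qquad\text{for all }y\in\R^2\text{ and almost all }t .
\]
By It\^o's formula, $Y=|Q^{-1/2}(X-x)|^2$ satisfies $dY\le6\,dt+dM$, where $M$ is a local martingale with $d\langle M\rangle=8Y\,dt$. Let $\lambda(\tau)=1/(4(t+\tau))$, so that $\lambda'=-4\lambda^2$. Then $\exp(\lambda(\tau)Y_\tau-6\int_0^\tau\lambda)$ is a supermartingale. Hence
\begin{equation}\label{close}
\mathbb E\,Y_t\le6t,\qquad\mathbb E\,e^{Y_t/(8t)}\le3 .
\end{equation}

{\em Step 2.} Suppose that $\|T(t)\|_{p\to\infty}<+\infty$ for some $p<+\infty$. Since $|x|\in L^p(\R^2,\mu)$, the expectation $\mathbb E|X_t|$ is bounded uniformly in the initial point. By \eqref{close}, so is $|x(t)|$. Proposition \ref{flow} excludes this for nonscalar $Q$, which proves (ii). It also excludes it for $T_-$. By duality, $\|T_+(t)\|_{1\to q}=+\infty$ for $q>1$.

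{\em Step 3.} Let $T=T_{\Id}$ or $T=T_+$. The drift is dissipative, so Wang's Harnack inequality holds (\cite{Wan}, \cite[Prop.~3.6]{AL}):
\[
|T(r)f(x)|^p\le(T(r)|f|^p)(y)\exp\Big(\frac{p|x-y|^2}{4(p-1)r}\Big),\qquad p>1 .
\]
We take $r=8t/(p-1)$ and integrate over $y\in B(0,1)$ with respect to $\mu$. This gives
\[
|T(r)f(x)|\le C\|f\|_{p,\mu}\exp\Big(\frac{1+|x|^2}{16t}\Big).
\]
We now apply $T(t)$ and use $|X_t|^2\le2|x(t)|^2+2Y_t$. By \eqref{close} and Proposition \ref{flow},
\[
\Big\|T\Big(t+\frac{8t}{p-1}\Big)\Big\|_{p\to\infty}\le\exp(\exp(C/t)),\qquad0<t\le1 .
\]
So $T_+$ is ultrabounded, and (iii) holds with $b=b_+$. By symmetry, $\|T_{\Id}(2t)\|_{1\to\infty}\le\|T_{\Id}(t)\|_{2\to\infty}^2$, which gives (i).
\end{proof}

\section{One-dimensional diffusions and Markov chains}\label{s6}
On the line, the criterion characterizes the symmetric semigroup itself. A related result for chains on trees is due to Hermon and Peres \cite{HP}.

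\begin{thm}\label{line}
Let $\mu=e^{-V}dx$ be a probability measure on $\R$ with $V$ smooth and median $0$. Let $S(x)=|\int_0^xe^V|$, and let $M(x)$ be the smaller of $\mu(-\infty,x)$ and $\mu(x,+\infty)$. The semigroup of $D^2-V'D$ is ultracontractive if and only if
\[
\int_\R S\,d\mu<+\infty\qquad\text{and}\qquad\lim_{|x|\to+\infty}S(x)M(x)\log M(x)=0 .
\]
\end{thm}

\begin{proof}
For $v<1/2$, let $x_-(v)<0<x_+(v)$ be the points where $M=v$. The test functions $S/S(x_\pm(v))$, truncated at $1$ and restricted to one halfline, show that $1/\nu(v)\ge S(x_\pm(v))$. Every admissible function takes both the values $0$ and $1$ in $[x_-(v/3),x_+(v/3)]$. Hence $1/\nu(v)\le S(x_-(v/3))+S(x_+(v/3))$. The two conditions therefore mean that $\sigma_1(v)\to0$ and $\sigma_2(v)\to0$, respectively. They are sufficient by Theorem \ref{suff}.

Conversely, ultracontractivity gives \eqref{LSI} and $C_P<+\infty$, so $\sigma_2(v)\to0$ by Lemma \ref{lsicap}. It also gives $\tm<+\infty$. From any initial point, the diffusion then hits $0$ before time $2\tm$ with probability at least $1/4$. So the mean hitting time of $0$ is bounded. Its limits at $\pm\infty$ are the integrals of $S$ over the two halflines with respect to $\mu$.
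\end{proof}

\begin{rmk}
The criterion can hold when \eqref{FK} fails. An even $V$ is determined by $j(v)=e^{-V(x_+(v))}$, and $S(x_+(v))=\int_v^{1/2}j^{-2}$. Let $w_i=\exp(-2^i)$. Near $0$, let $j(v)^{-2}$ be $(v\log v)^{-2}$ plus nonnegative smooth bumps, supported in $[w_i,2w_i]$ and with integrals $(i2^iw_i)^{-1}$. Both conditions of Theorem \ref{line} hold. However, $\Lambda(2w_i)\le i2^i$, so the interval $[2w_i,2w_{i-1}]$ contributes at least $1/(2i)$ to \eqref{FK}.
\end{rmk}

Finally, let $\mu$ be a positive probability measure on a finite set with at least two points. A continuous-time chain with rates $q$ and invariant measure $\mu$ has the form
\[
\E_q(f)=\frac12\sum_{x,y}\mu(x)q(x,y)(f(x)-f(y))^2 .
\]
Fix irreducible reversible rates $q_0$, and define $\nu$ and $\sigma$ by means of $\E=\E_{q_0}$.

\begin{thm}\label{chains}
Every chain whose rates $q_t$ are continuous in $t$, preserve $\mu$ and satisfy $\E_{q_t}\ge\E$ has $\tm\le C\sigma(1/2)$. Some reversible time-homogeneous chain in this class has $\tm\ge c\,\sigma(1/2)$. The constants $c$ and $C$ are absolute.
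\end{thm}

\begin{proof}
{\em Step 1.} By invariance of $\mu$, the term $\int\Phi''(z)|\nabla z|^2d\mu$ of Lemma \ref{energy} is replaced by
\[
\sum_{x,y}\mu(x)q_t(x,y)\big[\Phi(z(y))-\Phi(z(x))-\Phi'(z(x))(z(y)-z(x))\big].
\]
Suppose that $\Phi''\ge\kappa$ on an interval, and let $\bar z$ be the truncation of $z$ to that interval. Then this sum is at least $\kappa\E(\bar z)$, which gives the analogue of \eqref{diss}. The energies of the truncations of $f$ to disjoint intervals add up to at most $\E(f)$, which gives Lemma \ref{poinc}. The rest of Section \ref{s3} is unchanged, and the upper bound follows.

{\em Step 2.} Let $t$ exceed the mixing times of all reversible time-homogeneous chains in the class. As in the proof of \eqref{two}, the chain $q_0$ gives $C_P+\sigma_2(1/2)\le Ct$. It remains to show that $\Sigma\le Ct$, where $\Sigma$, $\ell_*$ and $w=w_0$ are defined as in Step 1 of Proposition \ref{slow}. The estimates \eqref{w0} still hold, since $\E(\max\{f,g\})\le\E(f)+\E(g)$.

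Let $\ell_0<\dots<\ell_n$ be the values of $w$, let $\Omega_i=\{w=\ell_i\}$, and set
\[
p(\ell)=\sum_{w(y)<\ell<w(x)}\mu(x)q_0(x,y)(w(x)-w(y)).
\]
In $(\ell_{i-1},\ell_i)$ this is a constant $p_i>0$. If $w(x)>a$ and $w(x)>w(y)$, then $w(x)-w(y)$ is at most twice the corresponding increment of $(w-a/2)_+$. Hence
\begin{equation}\label{flux}
\int_a^{2a}p\,d\ell\le2\E((w-a/2)_+)\le\frac8a .
\end{equation}
Put $\kappa_i=2p_i/(\ell_i-\ell_{i-1})$. By the Cauchy--Schwarz inequality, every function $H$ satisfies
\[
2\E(H(w))\le\sum_{i=1}^n\kappa_i(H(\ell_i)-H(\ell_{i-1}))^2 .
\]

We define reversible rates $q$ by
\[
\mu(x)q(x,y)=\kappa_i\frac{\mu(x)\mu(y)}{\mu(\Omega_i)\mu(\Omega_{i-1})},\qquad x\in\Omega_i,\ y\in\Omega_{i-1},
\]
by $\mu(x)q(x,y)=M$ inside each $\Omega_i$, and by $q=0$ between levels which are not adjacent. Let $K$ be the conditional expectation given $w$. By Jensen's inequality, for large $M$,
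\[
\E_q(f)\ge2\E(Kf)+2\E(f-Kf)\ge\E(f).
\]

Let $h=H(w)$, where $H=0$ up to $\ell_*$ and $H'(\ell)=\mu(w>\ell)/(2p(\ell))$ in $(\ell_*,\ell_n)$. Then
\[
\kappa_i(H(\ell_i)-H(\ell_{i-1}))=\zeta_i\,\mu(w\ge\ell_i)
\]
for a nondecreasing sequence $\zeta_i\in[0,1]$. So the generator $\mathcal L$ of $q$ satisfies $\mathcal Lh\ge-1$. Since $\mu(h>0)\le1/2$,
\[
h-t\le e^{t\mathcal L}h\le\frac32\int h\,d\mu\le\frac34\max h .
\]
Thus $\max h\le4t$. On the other hand, \eqref{flux} gives $\max h\ge c\,\Sigma$, as in \eqref{hmax}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} L. Angiuli, L. Lorenzi, \emph{On improvement of summability properties in nonautonomous Kolmogorov equations}, Commun. Pure Appl. Anal. 13 (2014).
\bibitem{BR} F. Barthe, C. Roberto, \emph{Sobolev inequalities for probability measures on the real line}, Studia Math. 159 (2003).
\bibitem{BG} Y. Brenier, W. Gangbo, \emph{$L^p$ approximation of maps by diffeomorphisms}, Calc. Var. Partial Differential Equations 16 (2003).
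\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CM} A. Cianchi, V. Maz'ya, \emph{Bounds for eigenfunctions of the Laplacian on noncompact Riemannian manifolds}, Amer. J. Math. 135 (2013).
\bibitem{Cou} T. Coulhon, \emph{Ultracontractivity and Nash type inequalities}, J. Funct. Anal. 141 (1996).
\bibitem{DS} E. B. Davies, B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984).
\bibitem{DSC} P. Diaconis, L. Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. 6 (1996).
\bibitem{GMT} S. Goel, R. Montenegro, P. Tetali, \emph{Mixing time bounds via the spectral profile}, Electron. J. Probab. 11 (2006).
\bibitem{GS} R. E. Greene, K. Shiohama, \emph{Diffeomorphisms and volume-preserving embeddings of noncompact manifolds}, Trans. Amer. Math. Soc. 255 (1979).
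\bibitem{Gri} A. Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoamericana 10 (1994).
\bibitem{Gro} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975).
\bibitem{Her} J. Hermon, \emph{On sensitivity of uniform mixing times}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).
\bibitem{HP} J. Hermon, Y. Peres, \emph{A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities}, Probab. Theory Related Fields 170 (2018).
\bibitem{INRZ} G. Iyer, A. Novikov, L. Ryzhik, A. Zlato\v s, \emph{Exit times of diffusions with incompressible drift}, SIAM J. Math. Anal. 42 (2010).
\bibitem{Koz} G. Kozma, \emph{On the precision of the spectral profile}, ALEA Lat. Am. J. Probab. Math. Stat. 3 (2007).
\bibitem{KLL} M. Kunze, L. Lorenzi, A. Lunardi, \emph{Nonautonomous Kolmogorov parabolic equations with unbounded coefficients}, Trans. Amer. Math. Soc. 362 (2010).
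\bibitem{Mah} P. Maheux, \emph{New proofs of Davies--Simon's theorems about ultracontractivity and logarithmic Sobolev inequalities related to Nash type inequalities}, arXiv:math/0609124.
\bibitem{Maz} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, Springer, 2011.
\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Supercontractivity and ultracontractivity for (non-symmetric) diffusion semigroups on manifolds}, Forum Math. 15 (2003).
\bibitem{Wan} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997).
\end{thebibliography}

\end{document}
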